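\documentclass[twoside,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{\sc Theorem}[section]
\newtheorem{Prop}[Thm]{\sc Proposition}
\newtheorem{Lemma}[Thm]{\sc Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Thm]{Remark}

\renewcommand{\O}{\mathcal{O}}
\newcommand{\tO}{\widetilde{\mathcal{O}}}
\newcommand{\tR}{\widetilde{R}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\cHom}{\mathop{\mathcal{H}om}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Maximal subsheaves of torsion free sheaves\\ on singular curves}
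\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be an integral projective curve of positive arithmetic genus, with
arbitrary singularities and in any characteristic. We prove that a torsion
free sheaf on $X$ has subsheaves of given rank and degree whenever the
expected dimension of their Quot scheme is non-negative. We also prove that
the tensor product of two general vector bundles on $X$ is non-special.

This extends theorems of Nagata, Mukai--Sakai and Hirschowitz to all
integral curves.
\end{abstract}

\section{Introduction}

Let $X$ be an integral projective curve of arithmetic genus $g$ over an
algebraically closed field $k$. For a torsion free sheaf $E$ of rank $n$ and
degree $d$ on $X$ and for $0<r<n$, the \emph{Segre invariant} of $E$ is
$$s_r(E)=\min\{rd-n\deg F:\ F\subset E,\ \rk F=r\}.$$
For smooth $X$, M.~Nagata \cite{Na} proved that $s_1(E)\le g$ if $n=2$.
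S.~Mukai and F.~Sakai \cite{MS} extended this to the inequality
$s_r(E)\le r(n-r)g$ in every rank. The optimal bound was found by
A.~Hirschowitz \cite{Hi}. It comes from his theorem that the tensor product
of two general vector bundles is \emph{non-special}, i.e., that its $H^0$ or
its $H^1$ vanishes.

For nodal curves these questions were studied by U.~Bhosle \cite{Bh2}.
Recently A.~Debnath \cite{De} adapted the non-speciality argument to certain
Gorenstein curves in order to count maximal subbundles. The upper bounds on
$s_r(E)$ also hold, by specialization, if the pair $(X,E)$ is a limit of
vector bundles on smooth curves. But there are curves that cannot be smoothed
\cite{Mu}, and every curve with a non-planar singularity carries torsion free
sheaves that are not limits of vector bundles \cite{KK}, \cite{Re}. To our
knowledge, it has remained open whether the bounds hold without such
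assumptions, even in rank two. Here we show that they do.

Let $\Sub(E;r,e)$ be the Quot scheme parameterizing subsheaves of $E$ of rank
$r$ and degree $e$.

\begin{Thm}\label{main}
Let $X$ be an integral projective curve of arithmetic genus $g\ge 1$. Let $E$
be a torsion free sheaf of rank $n$ and degree $d$ on $X$, and let $0<r<n$. If
$$\rho:=rd-ne-r(n-r)(g-1)\ge 0,$$
then $\Sub(E;r,e)$ is non-empty and has dimension at least $\rho$. In
particular,
$$s_r(E)\le r(n-r)(g-1)+n-1\le r(n-r)g.$$
\end{Thm}

The condition $\rho\ge 0$ cannot be weakened, since a general bundle on a
smooth curve has no subsheaves with $\rho<0$ (see \cite{La}, \cite{RT}).

\begin{Thm}\label{tensor}
Let $X$ be an integral projective curve of arithmetic genus $g\ge1$. For any
two prescribed pairs of rank and degree there exist vector bundles $A$ and $B$
on $X$ with these invariants such that $\cHom(A,B)$ is non-special.
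\end{Thm}

Non-speciality is an open condition, so it then holds for general $A$ and $B$.

\medskip

We deform neither the singularities of $X$ nor the stalks of $E$. We choose a
smooth family of local models for a subsheaf at the singular points.
Subsheaves following these models have their obstructions in $H^1(N)$ for an
explicit torsion free sheaf $N$. To make this group vanish we degenerate $N$
to a sheaf on a partial normalization of $X$. If $X$ is not rational, this
leads to Hirschowitz's theorem on the normalization. The main difficulty is
the rational case, as that theorem fails on $\PP^1$. There we stop the
degeneration at a nodal or cuspidal cubic, and we use Farey fractions to
decide which local model to take.

\medskip

Section 2 contains the facts about lattices that we need. In Section 3 we
construct a sequence of pairs of sheaves on a curve of arithmetic genus one.
Theorem \ref{tensor} is proved in Section 4. In Section 5 we introduce the
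local models and reduce Theorem \ref{main} to a vanishing statement, which is
proved in Section 6.

\medskip
\emph{Notation.}

A \emph{curve} is an integral projective $k$-scheme of dimension one. We write
$K$ for the function field of $X$ and $\nu:\tX\to X$ for the normalization. We
set $\dim\emptyset=-\infty$.

\section{Preliminaries}

\subsection{Basic definitions}

The \emph{degree} of a torsion free sheaf $E$ on $X$ is
$\deg E=\chi(E)-(1-g)\rk E$. We set $E^D=\cHom(E,\omega_X)$. Since
$\mathcal{E}xt^1(E,\omega_X)=0$, this is an exact duality on torsion free
sheaves. It preserves colengths, it is compatible with flat families (see
\cite{AK}), and $\chi(E^D)=-\chi(E)$.

Fix a non-empty finite set $\Sigma\subset X$ containing the singular points.
Then $U=X-\Sigma$ is smooth and affine. Let $R$ be the semilocal ring of $X$
at $\Sigma$. Its normalization $\tR$ is a principal ideal domain. We fix a
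fractional ideal $\omega\subset K$ of $R$ isomorphic to the stalk of
$\omega_X$ at $\Sigma$. Recall that $(\omega:\omega)=R$.

\subsection{Lattices and adeles}

Let $\A$ be the adele ring of $K$. Consider a torsion free sheaf with generic
stalk $K^m$ on any curve with function field $K$. The product of its completed
stalks is a subspace $\Lambda\subset\A^m$. We call it a \emph{lattice} and
identify it with the sheaf. As in \cite[Chapter II]{Se}, we have
$$H^0(\Lambda)=\Lambda\cap K^m,\qquad H^1(\Lambda)=\A^m/(\Lambda+K^m).$$
So the cohomology depends only on $\Lambda$, and not on the curve. If
$\Lambda\subset\Lambda'$, then $H^1(\Lambda)\to H^1(\Lambda')$ is surjective.

The $\GL_m(\A)$-orbit of $\Lambda$ consists of the sheaves whose stalks are
isomorphic to those of $\Lambda$. For $a\in\GL_m(\A)$ we put
$\deg a=-\sum_{x\in\tX}\mathrm{ord}_x\det a_x$. Then
$\chi(a\Lambda)=\chi(\Lambda)+\deg a$. For a lattice $N$ in the space of
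$l\times r$ matrices, $a\in \GL_r(\A)$ and $b\in\GL_l(\A)$, this gives
\begin{equation}\label{chi}
\chi(bNa^{-1})=\chi(N)+r\deg b-l\deg a .
\end{equation}
Elements of $\GL_m(K)$ have degree zero and do not change isomorphism classes,
and stabilizers of lattices are open. Hence by weak approximation, when we
twist finitely many lattices by $a$ and $b$, we can assume that $a=b=1$ over
any given finite set of points.

An \emph{$R$-lattice} is a finitely generated $R$-submodule of $K^m$ that
spans $K^m$. We regard it as a sheaf on $X$ by gluing it with $\O_U^m$. To let
an element of $\GL_m(K)$ act on $R$-lattices, we use the adele that equals
this element over $\Sigma$ and equals $1$ over $U$. For units of $\tR$ and for
constant matrices this adele has degree zero.

\subsection{Degenerations of lattices}\label{limits}

Let $c\ne0$ lie in the conductor $(R:\tR)$. The $R$-lattices $\Lambda$ with
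$c\tR^m\subset\Lambda\subset c^{-1}\tR^m$ form a closed subset in a finite
union of Grassmannians. Closures and limits of $R$-lattices are taken there,
for sufficiently divisible $c$. For a fixed $a\in\GL_m(\A)$ the sheaves
$a\Lambda$ form a flat family. So $\chi(a\Lambda)$ is locally constant and
$h^i(a\Lambda)$ is upper semicontinuous in $\Lambda$.

\begin{Lemma}\label{orbits}
\begin{enumerate}
\item Let $R\subset R'\subset\tR$ be a ring. The closure of the orbit of an
$R$-lattice under the units of $R'$ contains an $R'$-module.
\item Let $L\subset K$ be an $R$-lattice which is not an $\tR$-module. The
closure of its orbit under the units of $\tR$ contains a free $R_1$-module,
for some ring $R\subset R_1\subset\tR$ with $\dim_k\tR/R_1=1$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The units of $R'$ act through the connected commutative affine group
$(R'/c^2\tR)^*$. This group spans $R'/c^2\tR$, so its fixed points are exactly
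the $R'$-modules. Hence 1 follows from Borel's fixed point theorem.

To prove 2, choose in the closure an orbit of minimal positive dimension. Its
boundary consists of fixed points, and in rank one there are only finitely
many of these. The orbit is affine and its closure is projective, so the
boundary is non-empty of pure codimension one. Therefore the orbit has
dimension one. Let $L'$ be one of its points and let $R_1=(L':L')$. The
stabilizer of $L'$ is the group of units of $R_1$, so $\dim_k\tR/R_1=1$.

The conductor $\cc=(R_1:\tR)$ is then a maximal ideal of $R_1$, and
$\dim_k\tR/\cc=2$. After rescaling we have $\tR L'=\tR$, and hence
$\cc=\cc L'\subset L'$. Since $L'$ is not an $\tR$-module, $L'/\cc$ is a line
in $\tR/\cc$. This line generates $\tR/\cc$, so it is spanned by the class of
a unit $u$ of $\tR$. Thus $L'=uR_1$.
\end{proof}

If $\tX=\PP^1$, gluing the ring $R_1$ with $U$ gives a curve of arithmetic
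genus one with a node or a cusp.

\subsection{General bundles on smooth curves}

We use the following theorem of Hirschowitz \cite{Hi}. Proofs can be found in
\cite{RT} and in the appendix to \cite{Ho}.

\begin{Thm}\label{Hirschowitz}
On a smooth curve of genus at least $2$ there exist vector bundles $A$ and $B$
of any prescribed ranks and degrees such that $\cHom(A,B)$ is non-special.
\end{Thm}

\section{Sheaves on curves of arithmetic genus one}

In this section $Y$ is a curve of arithmetic genus one. So
$\omega_Y\simeq\O_Y$, and the slope of a sheaf $A$ is $\mu(A)=\chi(A)/\rk A$.

If $Y$ is singular, let $\tO$ be the push-forward of $\O_{\PP^1}$ from the
normalization. The ideal sheaf $\cc$ of the singular point is an ideal of
$\tO$, and
$$\cHom(\tO,\O_Y)=\cc,\qquad \cHom(\cc,\O_Y)=\tO=\cHom(\tO,\tO).$$
We say that a sheaf of rank $m$ has \emph{type} $t$ if it is locally
isomorphic to $\O_Y^{m-t}\oplus\tO^{t}$. Dualizing preserves the type.

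Two reduced fractions $u/m$ and $u'/m'$ are \emph{neighbours} if
$|um'-u'm|=1$. A reduced fraction $x$ with denominator $m\ge2$ is the mediant
of its two Farey \emph{parents} $x^-<x<x^+$, and these three fractions are
pairwise neighbours. All neighbours of $x$ lie in $[x^-,x^+]$, and $x$ is the
only fraction with denominator at most $m$ strictly between $x^-$ and $x^+$.

The next lemma is known (see \cite{At} and \cite{BK}). We give the usual proof
by extensions, because we need to keep track of the type.

\begin{Lemma}\label{stable}
For every reduced fraction $x$ with denominator $m$ there exist stable vector
bundles $V_x$ and $V'_x$ on $Y$ of rank $m$ and slope $x$, with different
determinants. If $Y$ is singular, there is also a stable sheaf $S_x$ of rank
$m$, slope $x$ and type $1$.
\end{Lemma}

\begin{proof}
For $m=1$ we take two line bundles and a twist of $\tO$. For $m\ge 2$ we use
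induction. Let $A$ be one of $V_{x^-}$, $V'_{x^-}$, $S_{x^-}$. Since
$\chi(V_{x^+}^{\vee}\otimes A)=-1$, there is a non-split extension
$$0\to A\to C\to V_{x^+}\to0 .$$
It splits locally, so it remains only to check that $C$ is stable. Otherwise
$C$ has a stable subsheaf $C'$ of rank less than $m$ and slope at least $x$.
Then $\mu(C')\ge x^+$. So $C'$ is not contained in $A$, and the non-zero map
$C'\to V_{x^+}$ is an isomorphism. This splits the extension, a contradiction.
\end{proof}

In the rest of this section $Y$ is singular.

\begin{Lemma}\label{vanishing-cubic}
Let $A$ and $B$ be among the sheaves of Lemma \ref{stable}. Then
$H^1(\cHom(A,B))=0$ in the following cases:
\begin{enumerate}
\item $\mu(A)\le\mu(B)$ and $A\not\simeq B$;
\item $A=S_x$ and $B=S_y$, where $x\le y$ or $x$ and $y$ are neighbours.
\end{enumerate}
\end{Lemma}

\begin{proof}
The trace pairing embeds $\cHom(A,B)^{\vee}$ into $\cHom(B,A)$. Indeed, this
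is a local statement, and for $A,B\in\{\O_Y,\tO\}$ it follows from the
formulas above. So Serre duality gives $h^1(\cHom(A,B))\le\dim\Hom(B,A)$. This
proves 1, and also 2 for $x<y$.

If $A$ and $B$ have types $t$ and $t'$, then
$$\chi(\cHom(A,B))=\rk A\cdot\chi(B)-\rk B\cdot\chi(A)+tt'.$$
For direct sums of copies of $\O_Y$ and $\tO$ this holds because
$\chi(\tO)=1$ and $\chi(\cc)=-1$. The general case follows by (\ref{chi}). In
case 2 with $x=y$ we get $\chi=1=h^0$. If $x>y$ are neighbours, we get
$\chi=0=h^0$.
\end{proof}

\begin{Prop}\label{path}
Let $r,l\ge 1$ and $e,q$ be integers with $rq-le\ge0$. There is a path from
$(0,0)$ to $(r,l)$, with steps $(1,0)$ and $(0,1)$, which has the following
property. For each vertex $(\alpha,\beta)$ of the path there exist sheaves $A$
and $B$ on $Y$, of ranks $r$ and $l$ and of types $r-\alpha$ and $l-\beta$,
such that
$$\chi(A)=e,\qquad\chi(B)=q,\qquad H^1(\cHom(A,B))=0 .$$
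\end{Prop}

\begin{proof}
We construct the path backwards. Put $x=e/r$ and $y=q/l$, so that $x\le y$.
At $(r,l)$ we take for $A$ a direct sum of copies of $V_x$ and for $B$ a
direct sum of copies of $V'_y$. Then we replace the summands, one at a time,
by $S_x$ and $S_y$ respectively. Each replacement raises one of the two types
by $1$, and the vanishing holds by Lemma \ref{vanishing-cubic}.

Now $A=\bigoplus S_{x_i}$ and $B=\bigoplus S_{y_j}$, where
\begin{equation}\label{farey}
\text{for all $i$ and $j$, either $x_i\le y_j$ or $x_i$ and $y_j$ are neighbours.}
\end{equation}
Choose a summand of maximal rank among all summands of $A$ and $B$. If its
rank is at least $2$, replace it by the sum of the two sheaves $S_z$, where $z$
runs through the parents of its slope. This preserves ranks and Euler
characteristics, and it raises one of the two types by $1$.

We claim that (\ref{farey}) is preserved. By symmetry we can assume that the
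chosen summand is $S_{x_i}$. The denominator of each $y_j$ is at most that of
$x_i$. So if $y_j>x_i$, then $y_j\ge x_i^+>x_i^-$. If $y_j=x_i$, then $y_j$ is
a neighbour of both parents. If $y_j<x_i$, then $y_j$ is a neighbour of $x_i$,
so $y_j=x_i^-$, which is a neighbour of $x_i^+$. This proves the claim.

By Lemma \ref{vanishing-cubic} the vanishing persists. We continue until all
summands have rank one, i.e., until $(\alpha,\beta)=(0,0)$.
\end{proof}

\section{Tensor product of general bundles on singular curves}

\begin{proof}[Proof of Theorem \ref{tensor}]
The theorem holds on every curve of arithmetic genus one. Indeed, let $A$ be a
sum of copies of $V_x$ and let $B$ be a sum of copies of $V_y'$. Then
$\Hom(A,B)=0$ or $\Hom(B,A)=0$, and we can use Serre duality.

For general $X$ we apply Lemma \ref{orbits} to the lattice $R$, using part 1
if $\tX$ has positive genus and part 2 otherwise. It gives a limit $L$ of the
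lattices $uR$, $u\in\tR^*$, which is a line bundle on a partial normalization
$Y$ of $X$. The curve $Y$ is smooth of positive genus or has arithmetic genus
one. So the theorem holds on $Y$, by the above and by Theorem
\ref{Hirschowitz}.

Let $(r,d_1)$ and $(l,d_2)$ be the prescribed invariants. We can therefore
find $a\in\GL_r(\A)$ and $b\in\GL_l(\A)$ of degrees $d_1$ and $d_2$ such that
$$\cHom(a\O_Y^r,\,bL^l)=bL^{l\times r}a^{-1}$$
is non-special. By semicontinuity $b(uR)^{l\times r}a^{-1}$ is non-special for
some $u$. This is the sheaf $\cHom(A,B)$ for the vector bundles $A=a\O_X^r$
and $B=bu\O_X^l$, which have degrees $d_1$ and $d_2$.
\end{proof}

\section{Local models of subsheaves}

From now on $E$, $r$ and $e$ are as in Theorem \ref{main}. We set
$$l=n-r,\qquad q=\chi(E)-e-r(1-g),\qquad e^D=-q+l(g-1).$$
Thus $q$ is the Euler characteristic of the quotient, and $\rho=rq-le$. We
will prove that
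\begin{equation}\label{goal}
\dim\Sub(E;r,e)\ge\rho\qquad\text{and}\qquad\dim\Sub(E^D;l,e^D)\ge\rho .
\end{equation}
Replacing $(E,r,e)$ by $(E^D,l,e^D)$ replaces $q$ by $q^D=-e+r(g-1)$. It does
not change $\rho$ or the statement (\ref{goal}).

\subsection{Admissible pairs}

Let $M$ be the stalk of $E$ at $\Sigma$. We call a pair of non-negative
integers $(\alpha,\beta)$ \emph{admissible} for $M$ if there is a complex
$$R^{\alpha}\to M\to\omega^{\beta}$$
in which the first map is injective with torsion free cokernel and the second
map is surjective. The pair $(0,0)$ is always admissible. By duality,
$(\alpha,\beta)$ is admissible for $M$ if and only if $(\beta,\alpha)$ is
admissible for $\Hom(M,\omega)$.

Fix an admissible pair with $\alpha\le r$ and $\beta\le l$. Let $f\ne0$ lie in
the Jacobson radical of $R$. In the affine space
$\Hom(M,\omega^\beta)\otimes R/f$, let $W_f$ be the open subset of those
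$\bar w$ that induce a surjection $M/fM\to(\omega/f\omega)^\beta$. By
Nakayama's lemma all lifts of such $\bar w$ are surjective. Put
$$T_f=\{(\bar v,\bar w)\in\Hom\bigl((R/f)^r,M/fM\bigr)\times W_f:\ \bar w\bar v=0\}.$$
This is a vector bundle over $W_f$, so it is smooth and irreducible.

\begin{Lemma}\label{local}
There exist $f$, an injection $v:R^r\to M$ and a surjection
$w:M\to\omega^\beta$ such that $wv=0$ and
\begin{enumerate}
\item the quotient of $M$ by the images of the first $\alpha$ basis vectors is
torsion free;
\item $\dim_k\ker\bar v'\ge\tau$ for all $(\bar v',\bar w')\in T_f$, where
$\tau$ is the length of the torsion of $\coker v$.
\end{enumerate}
\end{Lemma}

\begin{proof}
If $v:R^r\to M$ is injective, the kernel of $v$ modulo $f$ is isomorphic to
the submodule of $\coker v$ annihilated by $f$.

Since $n-\beta\ge r$, we can extend the complex given by admissibility to a
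pair $(v_0,w_0)$ that has all the required properties except possibly 2. Let
$\tau_0$ be the length of the torsion of $\coker v_0$. Take $f=f_0^m$, where
$f_0\neq0$ lies in the Jacobson radical and $m>\tau_0$. Let $(\bar v,\bar w)$
be a general point of $T_f$. Then $\dim_k\ker\bar v$ takes its minimal value.
By comparison with $(v_0,w_0)$, this value is at most $\tau_0$ and $\bar v$ is
injective on $(R/f)^\alpha$.

Choose lifts $v$ and $w$. The image of $wv$ lies in $f\omega^\beta=w(fM)$, so
we can correct $v$ to get $wv=0$. The kernel of $v$ is saturated in $R^r$. If
it were non-zero, we would have $\dim_k\ker\bar v\ge m$. So $v$ is injective.

The submodules of $\coker v$ annihilated by $f_0^j$, for $0\le j\le m$, have
length at most $\tau_0$. Hence two consecutive ones coincide, and $f$
annihilates all the torsion of $\coker v$. Thus $\tau=\dim_k\ker\bar v$, which
gives 2. Property 1 follows from the injectivity of $\bar v$ on
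$(R/f)^\alpha$.
\end{proof}

Fix such $f$, $v$ and $w$. Identify $M\otimes K$ with $K^r\oplus K^l$ in such a
way that $v$ is the standard inclusion $R^r\subset K^r$ and $w$ is given by
the last $\beta$ coordinates. Put
$$F=M\cap K^r,\qquad G=M/F\subset K^l.$$
Then $F/R^r$ has length $\tau$, and $w$ factors through $G$. We define an
$R$-lattice of $l\times r$ matrices by
$$N=\{\theta\in\Hom(R^r,G):\ w\theta(F)\subset\omega^\beta\}.$$
It has colength $\beta\tau$ in $\Hom(R^r,G)$.

Given $\theta\in N$, lift it to $\dot v:R^r\to M$. Since $\Ext^1(G,\omega)=0$,
the map $-w\theta:F\to\omega^\beta$ extends to $\dot w:M\to\omega^\beta$. So
\begin{equation}\label{tangent}
\text{every $\theta\in N$ is induced by a pair $(\dot v,\dot w)$ with }
w\dot v+\dot wv=0 .
\end{equation}

\subsection{Deformations of subsheaves}

\begin{Prop}\label{deformation}
Assume that there exist $a\in\GL_r(\A)$ and $b\in\GL_l(\A)$ with
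\begin{equation}\label{good}
\deg a=e-\tau,\qquad\chi(bG)=q,\qquad H^1(bNa^{-1})=0 .
\end{equation}
Then (\ref{goal}) holds.
\end{Prop}

\begin{proof}
We can assume that $a=b=1$ over $\Sigma$. Put $E'=\diag(a,b)M$ and
$N'=bNa^{-1}$. The sheaf $E'$ has stalk $M$ at $\Sigma$, and
$\chi(E')=\chi(aF)+\chi(bG)=\chi(E)$. It contains the vector bundle
$F'=a\O_X^r$ of degree $e-\tau$. Over $U$ this is a subbundle, and
$N'=\cHom(F',E'/F')$ there. By (\ref{chi}),
\begin{equation}\label{h0}
h^0(N')=\chi(N')=rq-\beta\tau-l(e-\tau)\ge\rho .
\end{equation}

\medskip
\emph{Step 1: a family containing $E$ and $E'$.}
We use the standard description of sheaves by bundles on the normalization
with gluing data (cf.\ \cite{Bh1}). Let $\tM=\tR M$. Choose an effective
divisor $D$ on $\tX$ with support $\nu^{-1}(\Sigma)$, whose ideal
$\mathfrak d\subset\tR$ satisfies $\mathfrak d\tM\subset fM$. A rank $n$
vector bundle $V$ on $\tX$, together with an isomorphism
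$\varphi:V|_D\to\tM/\mathfrak d\tM$, defines the torsion free sheaf
$\ker(\nu_*V\to\tM/M)$. This sheaf comes with a surjection onto $M/fM$.

Both $E$ and $E'$ arise in this way, from their pull-backs modulo torsion.
These two bundles on $\tX$ have the same rank and degree, so they occur in one
family over a smooth irreducible variety. The possible $\varphi$ form a torsor
under the smooth connected group $\GL_n(\O_D)$. Hence there is a smooth
irreducible variety $S$ with a flat family $\E$ of such sheaves containing $E$
and $E'$. Over a local Artin algebra $C$, the isomorphism $\varphi$ lifts to an
identification of the stalk of $V$ over $\Sigma$ with $\tM\otimes_kC$, with any
prescribed lift on the closed fibre. This identifies the stalk of $\E$ at
$\Sigma$ with $M\otimes_kC$, compatibly with the maps to $(M/fM)\otimes_k C$.

\medskip
\emph{Step 2: smoothness.}
Let $Q$ be the $S$-scheme of triples $(s,\F,\bar w)$, where $\F\subset\E_s$ is
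locally free of rank $r$ and degree $e-\tau$, $\bar w\in W_f$, and the
composition
$$\F\to M/fM\stackrel{\bar w}{\longrightarrow}(\omega/f\omega)^\beta$$
is zero. It is a locally closed subscheme of the product of a relative Quot
scheme with $W_f$. We claim that $Q\to S$ is smooth at the point
$z_0=(E',F',w\bmod f)$.

Let $C'\to C$ be a surjection of local Artin $k$-algebras with one-dimensional
kernel $k\varepsilon$. Consider a $C$-point $(\F,\bar w)$ of $Q$ centred at
$z_0$, and a lift to $C'$ of its image in $S$. At $\Sigma$ the sheaf $\F$ is
the image of a map $v_C:R^r\otimes C\to M\otimes C$ lifting $v$, so we get a
$C$-point of $T_f$. As $T_f$ is smooth, we can lift this point to $C'$. We then
lift $v_C$ to a map $v_{C'}$ with the chosen reduction modulo $f$. Its cokernel
is $C'$-flat because $v$ is injective. Since $U$ is affine, we can also lift
the subbundle $\F|_U$.

At the generic point of $X$ the two lifts differ by an element of
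$\Hom(K^r,K^l)$. We can change the second lift by any section of $N'$ over $U$.
We can change the first lift by any element of $N$, by adding
$\varepsilon(\dot v,\dot w)$ with $(\dot v,\dot w)$ as in (\ref{tangent}). The
vanishing of $H^1(N')$ says that
$$\Hom(K^r,K^l)=N+\Gamma(U,N').$$
So the two lifts can be made to agree. They then glue to a $C'$-point of $Q$,
and the claim follows.

\medskip
\emph{Step 3: the dimension bound.}
Choose an effective divisor $\Delta$ on $U$ with $H^0(N'(-\Delta))=0$. Shrink
$Q$ around $z_0$ so that it is smooth over $S$ and $\F$ is a subbundle along
$\Delta$. Restriction to $\Delta$ defines an $S$-morphism $j$ from $Q$ to a
Grassmann bundle over $S$. By the gluing used in Step 2, each element of
$H^0(N')$ is induced by a tangent vector to the fibre of $Q\to S$ at $z_0$. So
by (\ref{h0}) the differential of $j$ along the fibres has rank at least $\rho$
at $z_0$, and hence near $z_0$. Since $Q\to S$ is open, we get
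$\dim j(Q_s)\ge\rho$ for general $s\in S$.

Now let $(s,\F,\bar w)$ be any closed point of $Q$. A basis of $\F$ at $\Sigma$
gives a point of $T_f$. So by Lemma \ref{local} the torsion of $\E_s/\F$ at
$\Sigma$ has length at least $\tau$. Hence $\F$ is contained in a subsheaf of
$\E_s$ of degree $e$ that agrees with $\F$ on $U$. Moreover, the annihilator of
$\F$ in $\E_s^D$ has rank $l$ and degree at least $e^D$. Shrinking it away from
$\Delta$, we make its degree equal to $e^D$. Each of these two subsheaves is a
subbundle along $\Delta$, and its restriction to $\Delta$ determines
$\F|_\Delta$.

Therefore $\Sub(\E_s;r,e)$ and $\Sub(\E^D_s;l,e^D)$ have dimension at least
$\rho$ for general $s$. The relative Quot schemes are projective over the
irreducible variety $S$, so the same holds for every $s$. In particular, it
holds for $E$.
\end{proof}

\section{Existence of subsheaves}

We keep the notation of Section 5. A pair of lattices, the first in $\A^l$ and
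the second in the space of $l\times r$ matrices, will be called \emph{good} if
it satisfies (\ref{good}) for some $a$ and $b$.

Goodness of $(G,N)$ is not affected by passing to $(b'G,b'Na'^{-1})$ with
$\deg a'=0$. By Subsection \ref{limits}, if some limit of such translates is
good, then $(G,N)$ is good. In this situation we say that we \emph{degenerate}
$(G,N)$ to the limit.

\subsection{Non-rational curves}

\begin{Prop}\label{non-rational}
If $\tX$ has positive genus and $\beta=0$, then $(G,N)$ is good.
\end{Prop}

\begin{proof}
Here $N=\Hom(R^r,G)$. By Lemma \ref{orbits} we can degenerate to the case when
$G$ is an $\tR$-module. Then
$$bNa^{-1}=\cHom(a\O_{\tX}^r,\,bG).$$
As $a$ and $b$ vary, we obtain all pairs of vector bundles on $\tX$ with the
given ranks and degrees. The Euler characteristic of this sheaf is
$rq-l(e-\tau)\ge\rho\ge0$. So the assertion follows from Theorem \ref{tensor}
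applied to $\tX$.
\end{proof}

\subsection{Rational curves}

Assume that $\tX=\PP^1$. Since $g\ge1$, we have $R\ne\tR$, so $\omega$ is not
an $\tR$-module. Apply Lemma \ref{orbits} to $\omega$. Let $L$ be the resulting
free $R_1$-module and let $Y$ be the corresponding curve of arithmetic genus
one. These choices do not depend on $E$.

\begin{Prop}\label{rational}
Assume that either $\alpha=r$ or the pair $(\alpha+1,\beta)$ is not admissible
for $M$. Assume also that there exist sheaves $A$ and $B$ on $Y$, of ranks $r$
and $l$ and of types $r-\alpha$ and $l-\beta$, with $\chi(A)=e$, $\chi(B)=q$
and $H^1(\cHom(A,B))=0$. Then $(G,N)$ is good.
\end{Prop}

\begin{proof}
For $1\le i\le r$ let $F_i\subset K$ be the image of $F\cap K^i$ under the
$i$th coordinate. Then $R\subset F_i$, and the lengths $\tau_i$ of $F_i/R$ add
up to $\tau$. By Lemma \ref{local} we have $\tau_i=0$ for $i\le\alpha$.

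For $i>\alpha$ we have $\tau_i\ge1$. Indeed, $(\alpha+1,\beta)$ is not
admissible, so the basis vectors with indices $1,\dots,\alpha,i$ span a
non-saturated submodule of $M$. The first $\alpha$ of them span a saturated
one. So the saturation contains a vector whose $i$th coordinate is not in $R$.

For lattices $H\subset\A^{l-\beta}$ and $P,I_1,\dots,I_r\subset\A$, let
$\Pi(H,P,I)$ denote the following pair. Its first member is $H\oplus P^\beta$.
Its second member consists of the matrices whose $i$th column lies in
$H\oplus I_i^\beta$ for every $i$.

\medskip
\emph{Step 1: splitting.}
Put $H=G\cap K^{l-\beta}$. We have exact sequences
$$0\to H\to G\to\omega^\beta\to0,\qquad
0\to\Hom(R^r,H)\to N\to\Hom(F,\omega)^\beta\to0 .$$
Scaling the last $\beta$ rows by constants, we degenerate $G$ and $N$ to the
direct sums of the outer terms. Next we scale the columns by constants. This
preserves $\Hom(R^r,H)$ and degenerates $\Hom(F,\omega)$ to its associated
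graded module, which is $\bigoplus(\omega:F_i)$ by exactness of duality. So we
arrive at $\Pi(H,\omega,I)$, where $I_i=(\omega:F_i)$ has colength $\tau_i$ in
$\omega$.

\medskip
\emph{Step 2: passing to $Y$.}
Multiplying the first $l-\beta$ rows by units of $\tR$, we degenerate $H$ to an
$\tR$-module, which is necessarily free. Multiplying the last $\beta$ rows by a
unit of $\tR$ moves the whole tuple $(\omega,I_1,\dots,I_r)$. The closure of
the orbit of this tuple is projective, so it has a point with first entry $L$.
Inclusions and colengths are preserved in the limit. After applying a block
diagonal element of $\GL_l(\A)$, we reach the pair
$$\Pi(I):=\Pi(\tO^{\,l-\beta},\O_Y,I),$$
where $I_i\subset R_1$ is an $R$-lattice of colength $\tau_i$. Finally, we
multiply the $i$th column by units of $R_1$ and use Lemma \ref{orbits} again.
So we can assume that each $I_i$ is an ideal sheaf on $Y$ of colength $\tau_i$.

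\medskip
\emph{Step 3: moving the ideals to the singular point.}
There is an action $\sigma$ of $\mathbb{G}_m$ on $Y$ under which the supports
of all $\O_Y/I_i$ tend to the singular point. For a node we use the action on
$\PP^1$ fixing its two preimages. For a cusp we fix its preimage and one point
outside the supports. Let $I_i^0=\lim_{t\to0}\sigma_tI_i$ in the Hilbert scheme
of $Y$. We claim that if $\Pi(I^0)$ is good, then so is $\Pi(I)$.

Choose $a$ and $b$ satisfying (\ref{good}) for $\Pi(I^0)$. We can assume that
$a=b=1$ outside a finite set $Z$ of smooth points of $Y$. Consider the tuples
$I'$ of ideals of colengths $\tau_i$ whose zero sets avoid $Z$. The second
members of $\Pi(I')$, twisted by $a$ and $b$, are the kernels of surjections
from one fixed sheaf onto $\bigoplus(\O_Y/I_i')^\beta$. So they form a flat
family, and $\Pi(\sigma_tI)$ is good for general $t$ by semicontinuity.
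Goodness is invariant under automorphisms of $Y$, which proves the claim.

Thus we can assume that $I_i=\O_Y$ for $i\le\alpha$, and that $I_i$ is
contained in $\cc$ with colength $\tau_i-1$ for $i>\alpha$.

\medskip
\emph{Step 4: comparison with $\cHom(A,B)$.}
For $i>\alpha$ we multiply the $i$th column by units of $\tR$. They preserve
$\cc$, so we can degenerate $I_i$ to an $\tR$-module $c_i\cc$, where
$c_i\in\tR$ and $\dim_k\tR/c_i\tR=\tau_i-1$. Let $(G_1,N_1)$ be the resulting
pair. Let $\gamma\in\GL_r(\A)$ be equal to
$\diag(1,\dots,1,c_{\alpha+1},\dots,c_r)$ over $\Sigma$ and to $1$ over $U$.
Then $\deg\gamma=r-\alpha-\tau$.

We have $G_1=\tO^{\,l-\beta}\oplus\O_Y^\beta$. The $i$th column of
$N_1\gamma^{-1}$ ranges over $G_1$ for $i\le\alpha$, and over
$(c_i^{-1}\tO)^{l-\beta}\oplus\cc^\beta$ for $i>\alpha$. Therefore
$$N_1\gamma^{-1}\supset\cHom(\O_Y^\alpha\oplus\tO^{\,r-\alpha},G_1).$$
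Write $A=a(\O_Y^\alpha\oplus\tO^{\,r-\alpha})$ and $B=bG_1$. Then
$\deg a=e-(r-\alpha)$ and $\chi(bG_1)=q$. The lattice $bN_1(a\gamma)^{-1}$
contains $\cHom(A,B)$, so its $H^1$ vanishes. Since $\deg(a\gamma)=e-\tau$, the
pair $(G_1,N_1)$ is good.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

We prove (\ref{goal}). If $\tX$ has positive genus, we take
$(\alpha,\beta)=(0,0)$ and apply Propositions \ref{non-rational} and
\ref{deformation}.

Let $\tX=\PP^1$. Since $rq-le=\rho\ge0$, Proposition \ref{path} gives a path
from $(0,0)$ to $(r,l)$. Let $(\alpha,\beta)$ be its last vertex that is
admissible for $M$, and let $A$ and $B$ be the sheaves attached to this vertex.
If $(\alpha,\beta)=(r,l)$, or if the next vertex is $(\alpha+1,\beta)$, then
Propositions \ref{rational} and \ref{deformation} give (\ref{goal}).

Otherwise the next vertex is $(\alpha,\beta+1)$. Then $(\beta,\alpha)$ is
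admissible for $\Hom(M,\omega)$, whereas $(\beta+1,\alpha)$ is not. Choose a
line bundle $P$ of degree $g-1$ on $Y$, and put $A'=B^{\vee}\otimes P$ and
$B'=A^{\vee}\otimes P$. These sheaves have ranks $l$ and $r$, types $l-\beta$
and $r-\alpha$, and
$$\chi(A')=e^D,\qquad\chi(B')=q^D,\qquad\cHom(A',B')\simeq\cHom(A,B).$$
So the same two propositions apply to $(E^D,l,e^D)$ and the pair
$(\beta,\alpha)$. This again gives (\ref{goal}).

Finally, the largest $e$ with $\rho\ge0$ satisfies $\rho\le n-1$. This gives
the first bound on $s_r(E)$. The second one follows from $n-1\le r(n-r)$.
\qed

\begin{Remark}
On a singular curve a general vector bundle need not attain the bound. Let $X$
be obtained from $\PP^1$ by replacing the local ring at a point $p$ with
$k+\mathfrak m_p^{g+1}$, and let $E$ be locally free. Let $W\subset\nu^*E$ be
the sum of the $r$ line bundle summands of largest degrees. Then
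$\nu_*(W(-(g+1)p))\subset E$ and $\chi(E)=\chi(\nu^*E)-ng$. It follows that
$s_r(E)\le nr$, independently of $g$.
\end{Remark}

\end{document}
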